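\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{mathtools}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\emph{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\parindent=0pt

\title[A short proof for a 2D wave--Klein-Gordon system]
{A short proof of global existence and sharp decay for the 2D wave--Klein-Gordon system with null forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dong, Ma and Yuan on global existence and sharp time decay for the 2D wave--Klein-Gordon system with null forms $Q_0$, $Q_{\alpha\beta}$ and small data without compact support.

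The proof uses neither a divergence structure nor a nonlinear change of unknowns. The bootstrap assumption consists of three pointwise bounds on first derivatives, and the equations are commuted with a Lorentz boost only once.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model problem}
This note concerns the system
\begin{equation}\label{equ:sys}
\begin{aligned}
-\Box w&=f_1:=C_{1}Q_{0}(w,v)+C_{1}^{\alpha\beta}Q_{\alpha\beta}(w,v),\\
-\Box v+v&=f_2:=C_{2}Q_{0}(w,v)+C_{2}^{\alpha\beta}Q_{\alpha\beta}(w,v),
\end{aligned}
\end{equation}
for real functions on $[0,\infty)\times\R^2$, with Cauchy data
\begin{equation}\label{equ:data}
(w,\partial_tw,v,\partial_tv)_{|t=0}=(w_0,w_1,v_0,v_1).
\end{equation}
Here $\Box=-\partial_t^2+\Delta$, the coefficients are real constants, and
\[
Q_0(w,v)=-\partial_tw\,\partial_tv+\nabla w\cdot\nabla v,\qquad
Q_{\alpha\beta}(w,v)=\partial_\alpha w\,\partial_\beta v-\partial_\beta w\,\partial_\alpha v .
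\]
Greek indices range over $\{0,1,2\}$, spatial indices over $\{1,2\}$, and repeated indices are summed.

\subsection{Main result}
We prove the following statement, which is due to Dong, Ma and Yuan \cite[Theorem 1.1]{DMY}.

\begin{theorem}\label{thm:main}
For each integer $N\ge14$ there is $\varepsilon_0>0$ with the following property. If
\begin{equation}\label{est:small}
\begin{aligned}
&\sum_{k\le N+1}\Big(\|\jb{x}^{k}\nabla^{k}w_{0}\|_{L^{2}}+\|\jb{x}^{k+1}\log(2+|x|)\nabla^{k}v_{0}\|_{L^{2}}\Big)\\
&+\sum_{k\le N}\Big(\|\jb{x}^{k+1}\nabla^{k}w_{1}\|_{L^{2}}+\|\jb{x}^{k+2}\log(2+|x|)\nabla^{k}v_{1}\|_{L^{2}}\Big)\le\varepsilon<\varepsilon_0,
\end{aligned}
\end{equation}
then \eqref{equ:sys}--\eqref{equ:data} has a global solution, and
\begin{equation}\label{est:thm}
|w|\lesssim\varepsilon\jb{t}^{-\frac12},\qquad
|v|\lesssim\varepsilon\jb{t}^{-1},\qquad
|\partial w|\lesssim\varepsilon\jb{t-|x|}^{-\frac34}\jb{t}^{-\frac12}.
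\end{equation}
\end{theorem}

\begin{remark}
In \cite{DMY} the weighted wave data are small in $L^1$ as well as in $L^2$. We do not need the $L^1$ norms. Our proof also applies without change to vector-valued $w$ and $v$, if each source is a combination of null forms pairing a component of $w$ with a component of $v$.
\end{remark}

\begin{remark}\label{rk:weights}
The argument of \cite{DMY} (in the arXiv version of February 2022) starts from a bound on the initial energy of $v$ differentiated by up to $N$ boosts $H_i=t\partial_i+x_i\partial_t$. That bound needs more decay than \eqref{est:small} provides. For example, let $w_0=w_1=v_1=0$ and let $v_0$ be a small nonzero multiple of $\jb{x}^{-3}$. Then \eqref{est:small} holds, but
\[
H_1^2v_{|t=0}=x_1^2(\Delta v_0-v_0)+x_1\partial_1v_0\notin L^2 .
\]
The cost of repeated boosts for Klein-Gordon data is also pointed out in \cite[\S1.1]{Cheng}. We use a single boost, and so we work under \eqref{est:small} as it is stated.
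\end{remark}

For wave--Klein-Gordon systems in 3D, see \cite{Geo90,IP,Kat,LM}. In 2D, Dong \cite{Dong} treated the null forms $Q_{\alpha\beta}$, and \cite{DMY} added $Q_0$. Quasilinear models with mildly decaying data are studied in \cite{IS,Stingo}. The later papers \cite{Cheng,Zhang} deal with other nonlinearities, by means of a divergence structure or of normal forms. We know of no earlier treatment of Theorem~\ref{thm:main} other than \cite{DMY}.

\subsection{Comparison with the earlier proof}
In \cite{DMY}, the source $f_1$ is expanded into divergences and a quartic remainder, and $w$ is split into four corresponding parts. Two of these are then corrected by nonlinear transformations. Decay comes from Poisson's formula, H\"ormander's $L^1$--$L^\infty$ inequality, and two estimates of Georgiev \cite{Geo92}. The bootstrap involves eleven quantities, at several orders of differentiation.

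\smallskip
We keep the ghost weight and the conformal energy, but none of the steps just listed. In particular, no cubic or quartic term appears, and we never use the fundamental solution of the wave equation. The bootstrap involves only the three first-order quantities in \eqref{def:M}. Apart from local existence and the usual Sobolev and Moser inequalities, the one result we quote is the $L^1$--$L^\infty$ estimate for the free Klein-Gordon group.

\subsection{New ingredients}
The proof rests on three observations.

\smallskip
First, $tQ(w,v)$ is a sum of products of vector field derivatives with \emph{constant} coefficients. Moser's inequality on unit annuli therefore closes the top-order energy estimate with pointwise bounds on first derivatives alone. We then need the conformal energy of $w$ only at order zero, and interpolation gives the intermediate orders.

\smallskip
Second, sharp decay does not require a bounded conformal energy. Growth slower than $t^{1/4}$ already gives a uniform $L^2$ bound on $\jb{t-|x|}^{3/4}\partial w$. This yields both wave estimates in \eqref{est:thm} for $|x|\ge t/2$, and it replaces the divergence structure.

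\smallskip
Third, the remaining estimates follow from one crude bound: the conformal norm of $H_iw$ grows at most like $t^{5/7+}$.

\subsection{Organisation}
Section~\ref{sec:pre} contains the null form identities and the linear estimates. Section~\ref{sec:proof} contains the bootstrap argument.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
Let $r=|x|$, $\omega=x/r$, $\jb{y}=(1+|y|^2)^{1/2}$ and $\partial=(\partial_t,\partial_1,\partial_2)$. We use the vector fields
\[
\Omega=x_1\partial_2-x_2\partial_1,\quad S=t\partial_t+x_i\partial_i,\quad H_i=t\partial_i+x_i\partial_t,\quad G_i=\partial_i+\omega_i\partial_t,
\]
and the two families
\[
\Gamma=(\partial_1,\partial_2,\Omega),\qquad Z=(\partial,\Omega,H,S).
\]
The family $\Gamma$ is purely spatial. We write $\Gamma^I$ for any product of $|I|$ of its members, and $|u|_k=\sum_{|I|\le k}|\Gamma^Iu|$.

\smallskip
Fix the exponents
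\[
\delta=10^{-3},\qquad a=\tfrac3{14}+\delta<\tfrac14,\qquad b=a+\tfrac12+3\delta=\tfrac57+4\delta<\tfrac34,
\]
and the weights
\[
\tau=(1+t^2+r^2)^{\frac12}\simeq t+\jb{t-r},\qquad m=\jb{t}^{-\frac12}+\jb{t-r}^{-\frac12-\delta}.
\]
Note that $|\tau u|_k\simeq\tau|u|_k$.

\smallskip
We work on a slab $[0,T]\times\R^2$, with smooth functions that decrease rapidly in $x$. No implied constant depends on $T$. The norm of $L^2(\R^2)$ is denoted by $\|\cdot\|$, and
\[
\|u\|_{Y^\sigma}=\|\jb{t}^{-\sigma}u\|_{L^2([0,T]\times\R^2)},\qquad
\|u\|_{X^\sigma}=\sup_{0\le t\le T}\jb{t}^{-\sigma}\|u(t)\|+\|u\|_{Y^{\sigma+1/2}} .
\]
Thus a bound in $X^\sigma$ allows the $L^2$ norm to grow like $t^\sigma$.

\subsection{Estimates on commutators and null forms}
The fields $\Gamma$ and $H$ commute with $\Box$. Commutation with $\Gamma$ preserves the linear span of each of the families $\partial$, $(\partial,H)$ and $Z$. Also, $[H,\partial]$ lies in the span of $\partial$. The identities
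\[
(t\pm r)(\partial_t\pm\partial_r)=S\pm\omega_iH_i,\quad \tfrac tr\Omega=\omega_1H_2-\omega_2H_1,\quad H_i=tG_i+(r-t)\omega_i\partial_t
\]
give
\begin{equation}\label{est:Z}
\jb{t-r}|\partial u|+\tau|Gu|\lesssim|Zu|\lesssim\tau|\partial u|,\qquad |Hu|\le t|Gu|+|t-r||\partial u|.
\end{equation}

The next lemma is classical; see \cite{Kat,Sogge}. As in \cite{DMY,Kat}, the scaling field acts only on the wave component.

\begin{lemma}\label{le:null}
Let $Q$ be a linear combination of $Q_0$ and the $Q_{\alpha\beta}$.
\begin{enumerate}
\item \emph{Structure.} The function $tQ(w,v)$ is a linear combination, with constant coefficients, of products $Zw\,\partial v$ and $\partial w\,Hv$.
\item \emph{Pointwise estimates.} We have
\begin{equation}\label{est:Q}
\tau|Q(w,v)|\lesssim|Zw||\partial v|+|\partial w||Hv|\lesssim|Zw||\partial v|+t|\partial w||Gv|,
\end{equation}
\begin{equation}\label{est:HQ}
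\begin{aligned}
\tau|HQ(w,v)|\lesssim{}&(|ZHw|+|Zw|)|\partial v|+(|\partial Hw|+|\partial w|)|Hv|\\
&+|Zw||\partial Hv|+t|\partial w||GHv| .
\end{aligned}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). Expanding the right-hand sides shows that
\begin{align*}
tQ_0(w,v)&=\partial_iw\,H_iv-Sw\,\partial_tv,\\
tQ_{0i}(w,v)&=\partial_tw\,H_iv-H_iw\,\partial_tv,\\
tQ_{12}(w,v)&=\partial_1w\,H_2v-\partial_2w\,H_1v+\Omega w\,\partial_tv .
\end{align*}

Proof of (ii). Estimate \eqref{est:Q} follows from (i), \eqref{est:Z} and $\tau\lesssim t+\jb{t-r}$. Next,
\[
H_iQ(w,v)=Q(H_iw,v)+\widetilde Q(w,v)+Q(w,H_iv),
\]
where $\widetilde Q$ is another combination of null forms. Apply the first bound in \eqref{est:Q} to the first two terms, and the second bound to the last term.
\end{proof}

\subsection{Sobolev and interpolation inequalities}
Let $A_n=\{n\le r<n+1\}$ for $n=0,1,\dots$. At a fixed time, each of the weights $\tau$, $m$, $\jb{t-r}$ varies on $A_n$ by at most a universal factor.

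\begin{lemma}
The following estimates hold for functions on $\R^2$.
\begin{enumerate}
\item \emph{Estimates on annuli.} Uniformly in $n$,
\begin{align}
\big\||gh|_k\big\|_{L^2(A_n)}&\lesssim\|g\|_{L^\infty(A_n)}\big\||h|_k\big\|_{L^2(A_n)}+\|h\|_{L^\infty(A_n)}\big\||g|_k\big\|_{L^2(A_n)},\label{est:Moser}\\
\|h\|_{L^\infty(A_n)}&\lesssim\jb{n}^{-\frac12}\big\||h|_2\big\|_{L^2(A_n)}.\label{est:Sob}
\end{align}
\item \emph{Interpolation.} We have
\begin{equation}\label{est:interp}
\big\||h|_3\big\|\lesssim\|h\|^{\frac{11}{14}}\big\||h|_{14}\big\|^{\frac3{14}}.
\end{equation}
\item \emph{Logarithmic estimates (cf.\ \cite{BG}).} For $\lambda\ge2$,
\begin{align}
\|h\|_{L^1}&\lesssim\sqrt{\log\lambda}\,\|rh\|+\lambda^{-1}\|\jb{x}^2h\|,\label{est:log1}\\
\|h\|_{L^\infty}&\lesssim\sqrt{\log\lambda}\,\|\nabla h\|+\lambda^{-1}\|h\|_{H^2}.\label{est:log2}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
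Proof of (i). On $A_0$ we have $|h|_k\simeq\sum_{j\le k}|\nabla^jh|$. On $A_n$ with $n\ge1$ we have $|h|_k\simeq\sum_{i+j\le k}|\partial_r^i\partial_\theta^jh|$ and $\mathrm dx\simeq n\dd r\dd\theta$. So these are the usual Moser and Sobolev inequalities \cite[Chapter 13]{Taylor}, on the unit disc or on the fixed cylinder $[0,1]\times\mathbb S^1$.

Proof of (ii). The fields $\Gamma$ are skew-adjoint, so $\||h|_k\|^2\lesssim\||h|_{k-1}\|\,\||h|_{k+1}\|$ for $k\ge1$. Iteration gives \eqref{est:interp}.

Proof of (iii). For \eqref{est:log1}, use the Cauchy-Schwarz inequality on each of the sets $\{r\le\lambda^{-1}\}$, $\{\lambda^{-1}\le r\le\lambda\}$ and $\{r\ge\lambda\}$. Applying \eqref{est:log1} to $\hat h$ gives \eqref{est:log2}.
\end{proof}

\subsection{Energy estimates for the 2D linear equations}
All our energy estimates come from one weighted identity. Part (i) below is Alinhac's ghost weight estimate \cite{Ali01}, with a time weight as in \cite{DMY}. Part (ii) is the conformal energy estimate (see \cite{Ali09}) with the same weights. We recover $\|u\|$ from the conformal energy by the flat version of an argument used on hyperboloids by Ma \cite{Ma}.

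\begin{lemma}
Let $-\Box u+cu=f$ with $c\in\{0,1\}$, and let $\sigma>0$.
\begin{enumerate}
\item \emph{Ghost weight estimate.} We have
\begin{equation}\label{est:E1}
\|(\partial u,cu)\|_{X^\sigma}+\|m(Gu,cu)\|_{Y^\sigma}\lesssim\|(\partial u,cu)(0)\|+\|f\|_{Y^{\sigma-1/2}} .
\end{equation}
\item \emph{Conformal estimate.} If $c=0$, then
\begin{equation}\label{est:E2}
\|(u,Zu)\|_{X^\sigma}\lesssim\|(u,Zu)(0)\|+\|m^{-1}\tau f\|_{Y^\sigma}.
\end{equation}
Since $m^{-1}\le\jb{t}^{1/2}$, the last term is at most $\|\tau f\|_{Y^{\sigma-1/2}}$.
\item \emph{Uniform weighted estimate.} If $c=0$, then
\begin{equation}\label{est:E3}
\sup_{0\le t\le T}\|\jb{t-r}^{\frac34}\partial u\|\lesssim\|(u,Zu)(0)\|+\|\tau f\|_{Y^{-1/4}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\partial_te=\operatorname{div}J+2fK$, and that $e_+:=e+\omega\cdot J$ satisfies $0\le e_+\lesssim e$. For any weight $p=p(r-t)$,
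\begin{equation}\label{equ:weighted}
\frac{\mathrm d}{\mathrm dt}\int pe\dd x+\int p'e_+\dd x=2\int pfK\dd x .
\end{equation}
Choose the bounded weight $p(y)=1+\int_{-\infty}^y\jb{z}^{-1-2\delta}\dd z$, multiply by $(1+t)^{-2\sigma}$, and integrate in time. This gives
\begin{equation}\label{est:master}
\|\sqrt e\|_{X^\sigma}^2+\|m\sqrt{e_+}\|_{Y^\sigma}^2\lesssim\int e(0)\dd x+\int_0^T\!\!\int\jb{t}^{-2\sigma}|fK|\dd x\dd t .
\end{equation}

Proof of (i). Take $e=|\partial u|^2+cu^2$, $J=2\partial_tu\nabla u$ and $K=\partial_tu$. Then $e_+=|Gu|^2+cu^2$, and the last term of \eqref{est:master} is at most $\|f\|_{Y^{\sigma-1/2}}\|\sqrt e\|_{X^\sigma}$.

\smallskip
Proof of (ii). Set $U=(U_0,U_1,U_2,U_3)=(Su+u,H_1u,H_2u,\Omega u)$. Direct differentiation gives
\begin{align*}
\partial_tU_0&=\partial_1U_1+\partial_2U_2+tf,&\partial_tU_1&=\partial_1U_0+\partial_2U_3+x_1f,\\
\partial_tU_3&=\partial_2U_1-\partial_1U_2,&\partial_tU_2&=\partial_2U_0-\partial_1U_3+x_2f .
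\end{align*}
So we may take $e=|U|^2$, $J=2(U_0U_1-U_2U_3,\,U_0U_2+U_1U_3)$ and $K=tU_0+x_iU_i$. Then
\[
e_+=(U_0+\omega_iU_i)^2+(U_3+\omega_2U_1-\omega_1U_2)^2,\qquad |K|\le t\sqrt{e_+}+|t-r|\sqrt e .
\]
Since $m|t-r|\lesssim\tau\jb{t}^{-1/2}$, we get $m\tau^{-1}|K|\lesssim m\sqrt{e_+}+\jb{t}^{-1/2}\sqrt e$. By \eqref{est:master} and the Cauchy-Schwarz inequality, $\|U\|_{X^\sigma}$ is bounded by the right-hand side of \eqref{est:E2}. So is $\|\partial u\|_{X^\sigma}$, by (i).

It remains to estimate $u$. In two dimensions $\int u(x\cdot\nabla u+u)\dd x=0$, and hence
\[
(1+t)\frac{\mathrm d}{\mathrm dt}\|u\|^2=2\int u\,(U_0+\partial_tu)\dd x .
\]
Multiplying by $(1+t)^{-1-2\sigma}$ and integrating, we find $\|u\|_{X^\sigma}\lesssim\|u(0)\|+\|U_0+\partial_tu\|_{X^\sigma}$.

\smallskip
Proof of (iii). Use \eqref{equ:weighted} with $p(y)=\jb{y}^{3/2}$ and $e=|\partial u|^2$. Inside the light cone $p'$ has the wrong sign, but it multiplies only good derivatives. By \eqref{est:Z},
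\[
|p'||Gu|^2+p|f||\partial_tu|\lesssim\jb{t}^{-\frac32}|Zu|^2+\jb{t}^{-\frac12}|\tau f||Zu| .
\]
The spacetime integral of the right-hand side is $\lesssim\|Zu\|_{X^{1/4}}^2+\|\tau f\|_{Y^{-1/4}}^2$. We conclude by (ii) with $\sigma=\frac14$.
\end{proof}

\subsection{Decay estimates for the 2D linear Klein-Gordon equation}
Let $\Lambda=(1-\Delta)^{1/2}$. We quote the classical dispersive estimate on $\R^2$,
\[
\|e^{it\Lambda}h\|_{L^\infty}\lesssim\jb{t}^{-1}\|h\|_{B^2_{1,1}};
\]
see \cite{Brenner} or \cite[\S2.5]{NS}. Since $W^{3,1}\subset B^2_{1,1}$, it implies
\begin{equation}\label{est:disp}
\|Pe^{it\Lambda}h\|_{L^\infty}\lesssim\jb{t}^{-1}\|h\|_{W^{3,1}}
\end{equation}
for every Fourier multiplier $P$ with a smooth symbol of order zero. It also implies $\|\Lambda^{-4}e^{it\Lambda}\|_{L^1\to L^\infty}\lesssim\jb{t}^{-1}$. The $TT^*$ argument and Young's inequality then give the Strichartz estimate $\|e^{it\Lambda}h\|_{L^q_tL^\infty_x}\lesssim\|h\|_{H^2}$ for every $q>2$. Taking $q$ close to $2$, we obtain from H\"older's inequality
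\begin{equation}\label{est:Str}
\|\jb{t}^{-\delta}e^{it\Lambda}h\|_{L^2_tL^\infty_x}\lesssim\|h\|_{H^2}.
\end{equation}

The next lemma uses the familiar fact that a boost acts on the profile of a solution essentially as multiplication by $x$; see for instance \cite{HN,IP}. The source is decomposed dyadically, as in \cite{Geo92}.

\begin{lemma}\label{le:KG}
Let $v$ be a real solution of $-\Box v+v=f$ with data $(v_0,v_1)$, and set
\[
\mathcal D=\|v_1+i\Lambda v_0\|_{W^{3,1}}+\|\jb{x}(v_1+i\Lambda v_0)\|_{H^3}.
\]
\begin{enumerate}
\item \emph{Averaged decay of $Hv$.} We have
\begin{equation}\label{est:K1}
\|\jb{t}^{-a-2\delta}(Hv,\partial Hv)\|_{L^2_tL^\infty_x}\lesssim\mathcal D+\big\||\tau f|_3\big\|_{Y^{a-1/2}} .
\end{equation}
\item \emph{Sharp decay of $v$.} We have $\tau(|v|+|\partial v|)\lesssim\mathcal D+\mathcal N$, where
\begin{equation}\label{def:N}
\mathcal N=\|m^{-1}\tau(f,Hf)\|_{Y^b}+\big\||f|_{14}\big\|_{Y^{\delta-1/2}}+\sup_{0\le t\le T}\|\tau^{2-b}f\| .
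\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Define the profile $g$ by $\partial_tv+i\Lambda v=e^{it\Lambda}g(t)$, so that
\[
g(t)=g(0)+\int_0^te^{-is\Lambda}f(s)\dd s .
\]
Differentiating $e^{\pm it\jb{\xi}}$ in $\xi$, we see that, for $k=1,2$ and integers $l\ge0$,
\begin{equation}\label{equ:J}
e^{it\Lambda}x_j=(x_j-it\partial_j\Lambda^{-1})e^{it\Lambda},\qquad
\|\jb{x}^ke^{-it\Lambda}h\|_{H^l}\lesssim\|\tau(t,\cdot)^kh\|_{H^l}.
\end{equation}

Proof of (i). The identity in \eqref{equ:J} gives
\[
H_jv=\operatorname{Re}e^{it\Lambda}(x_jg),\qquad \partial_tH_jv=\operatorname{Re}\big(i\Lambda e^{it\Lambda}(x_jg)\big)+x_jf .
\]
Insert the formula for $g$, and use Minkowski's inequality, \eqref{est:Str} and \eqref{equ:J}. The left-hand side of \eqref{est:K1} is then bounded by a constant times
\[
\mathcal D+\int_0^T\jb{s}^{-a-\delta}\|\tau f(s)\|_{H^3}\dd s+\|\jb{t}^{-a}\tau f\|_{L^2_tL^\infty_x}.
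\]
The Cauchy-Schwarz and Sobolev inequalities give \eqref{est:K1}.

\smallskip
Proof of (ii). Fix $t\le T$. Choose $\chi\in C_c^\infty((\frac12,2))$ such that $\sum_R\chi(\tau/R)=1$, where $R=1,2,4,\dots$. Set
\[
f_R=\chi(\tau/R)f,\qquad g_R=\int_0^te^{-is\Lambda}f_R(s)\dd s .
\]
On the support of $f_R$ we have $s\le2R$. So \eqref{equ:J}, the Cauchy-Schwarz inequality in $s$ and the second term of $\mathcal N$ give
\begin{equation}\label{est:high}
\|\jb{x}^kg_R\|_{H^{14}}\lesssim R^{k+\delta}\mathcal N,\qquad k=1,2 .
\end{equation}
We claim that in $L^2$ there is a gain:
\begin{equation}\label{est:low}
\|\jb{x}g_R\|\lesssim R^{b-1+\delta}\mathcal N .
\end{equation}
The third term of $\mathcal N$ gives $\|f_R(s)\|\lesssim R^{b-2}\mathcal N$, and hence $\|g_R\|\lesssim R^{b-1}\mathcal N$. To estimate $x_jg_R$, take a Schwartz function $h$ with $\|h\|=1$, and let $\Psi(s)=e^{is\Lambda}\Lambda^{-1}h$. This is a free Klein-Gordon wave, so $\|\Psi(s)\|+\|m\Psi\|_{Y^\delta}\lesssim1$ by \eqref{est:E1}. Moreover, $H_j\Psi=ie^{is\Lambda}(x_jh)$ by \eqref{equ:J}. Integration by parts gives
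\begin{align*}
|(x_jg_R,h)_{L^2}|=\Big|\int_0^t\!\!\int f_R\,\overline{H_j\Psi}\dd x\dd s\Big|
&\lesssim\|m^{-1}Hf_R\|_{Y^{-\delta}}+\|xf_R(0)\|+\|xf_R(t)\|\\
&\lesssim R^{b-1+\delta}\mathcal N .
\end{align*}
In the last step we used $|Hf_R|\lesssim|f|+|Hf|$, which follows from $|H\tau|\lesssim\tau$, and $\jb{s}\le\tau\simeq R$ on the support. This proves \eqref{est:low}.

Now interpolate between \eqref{est:low} and \eqref{est:high} with $k=1$. Since
\[
\tfrac{11}{14}(b-1+\delta)+\tfrac3{14}(1+\delta)=-\tfrac1{98}+\tfrac{29}7\delta<-\delta,
\]
we get $\|\jb{x}g_R\|_{H^3}\lesssim R^{-\delta}\mathcal N$. Then \eqref{est:log1} with $\lambda=2R^3$, and \eqref{est:high} with $k=2$, give $\|g_R\|_{W^{3,1}}\lesssim R^{-\delta/2}\mathcal N$. Summing over $R$, we obtain
\[
\|g(t)\|_{W^{3,1}}+\|\jb{x}g(t)\|_{H^3}\lesssim\mathcal D+\mathcal N .
\]
Each of $v$ and $\partial_\alpha v$ is the real or imaginary part of $Pe^{it\Lambda}g$ for some $P$ as in \eqref{est:disp}. Hence $\jb{t}(|v|+|\partial v|)\lesssim\mathcal D+\mathcal N$. For the weight $r$, write
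\[
x_jPe^{it\Lambda}g=e^{it\Lambda}(x_jPg)+it\partial_j\Lambda^{-1}Pe^{it\Lambda}g .
\]
We bound the first term by the embedding $H^2\subset L^\infty$, and the second by \eqref{est:disp}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Bootstrap setting}
We use \eqref{est:small} only with $N=14$. Until the last paragraph of the paper, the data belong to $C_c^\infty(\R^2)$ and satisfy \eqref{est:small} with some $\varepsilon\le1$. Let $(w,v)$ be the smooth solution on $[0,T]$. It has compact support, so all the norms below are finite. Write $f=(f_1,f_2)$, and set
\begin{equation}\label{def:M}
M(t)=\sup_{x\in\R^2}\Big(\tau|\partial v|+|Zw|+\jb{t}^{\frac12}\jb{t-r}^{\frac34}|\partial w|\Big).
\end{equation}

\begin{proposition}\label{prop:main}
There are constants $\eta\in(0,1)$ and $C_0$, depending only on the coefficients of \eqref{equ:sys}, with the following property. If $M\le\eta$ on $[0,T]$, then
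\[
M(t)+\jb{t}\|v(t)\|_{L^\infty}+\jb{t}^{\frac12}\|w(t)\|_{L^\infty}\le C_0\varepsilon\quad\text{on }[0,T].
\]
\end{proposition}

Assume from now on that $M\le\eta$ on $[0,T]$, with $\eta$ small. Implied constants do not depend on $\eta$ or $\varepsilon$. By \eqref{est:Z},
\begin{equation}\label{est:boot}
\tau|\partial v|+|Hv|+|Zw|+\jb{t-r}|\partial w|+\tau^{\frac12}|\partial w|\lesssim\eta,\qquad|\partial w|\le\eta\jb{t}^{-\frac12}m .
\end{equation}

We commute the equations with the operators in
\[
\mathcal L=\{\Gamma^I:|I|\le14\}\cup\{H_1,H_2\}.
\]
With $\mathcal D$ as in Lemma~\ref{le:KG}, the data satisfy
\begin{equation}\label{est:init}
M(0)+\mathcal D+\sum_{L\in\mathcal L}\|(Lw,ZLw,Lv,\partial Lv)(0)\|\lesssim\varepsilon .
\end{equation}
Indeed, the bound on $M(0)$ follows from the Sobolev embedding. For $\mathcal D$, use $\|h\|_{L^1}\lesssim\|\jb{x}\log(2+|x|)h\|$ and $\|\Lambda v_0\|_{W^{3,1}}\lesssim\|v_0\|_{W^{5,1}}$. For $L=\Gamma^I$, use \eqref{est:Z} and $|h|_k\lesssim\sum_{j\le k}\jb{x}^j|\nabla^jh|$. For $L=H_i$, note that at $t=0$ we have $H_iu=x_i\partial_tu$ and $\partial_tH_iu=\partial_iu+x_i\partial_t^2u$. Here $\partial_t^2w$ and $\partial_t^2v$ are given by \eqref{equ:sys}, and $\jb{x}|f|\lesssim M(0)|\partial w|$.

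\subsection{Estimates on the nonlinear terms}
Each of the next three lemmas bounds a norm of the source together with the energy that it controls. We begin with
\[
\mathcal E=\sum_{L\in\mathcal L}\Big(\|(\partial Lw,\partial Lv,Lv)\|_{X^\delta}+\|m(GLv,Lv)\|_{Y^\delta}\Big).
\]

\begin{lemma}[Energy]\label{le:top}
We have $\mathcal E+\big\||\tau f|_{14}\big\|_{Y^{\delta+1/2}}\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Note that $|\tau f|_{14}\lesssim|tf|_{14}+\jb{t-r}|f|_{14}$. Apply \eqref{est:Moser} to $tf$, using Lemma~\ref{le:null}~(i), and to $f$, which is a sum of products $\partial w\,\partial v$. In view of \eqref{est:Z}, we obtain, with all norms taken on $A_n$,
\[
\big\||\tau f|_{14}\big\|_{L^2}\lesssim\|\tau\partial v\|_{L^\infty}\big\||\partial w|_{14}\big\|_{L^2}
+\|Zw\|_{L^\infty}\big\||\partial v|_{14}\big\|_{L^2}+\|\partial w\|_{L^\infty}\big\||Hv|_{14}\big\|_{L^2}.
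\]
Again by \eqref{est:Z},
\[
|Hv|_{14}\lesssim\sum_{|I|\le14}\big(t|G\Gamma^Iv|+\jb{t-r}|\partial\Gamma^Iv|\big).
\]
Insert \eqref{est:boot} and sum the squares over $n$. For $Hf$, use instead \eqref{est:HQ}, \eqref{est:Z} and \eqref{est:boot}. Together these give
\[
\big\||\tau f|_{14}\big\|+\|\tau Hf\|\lesssim\eta\sum_{L\in\mathcal L}\Big(\|(\partial Lw,\partial Lv)\|+\jb{t}^{\frac12}\|mGLv\|\Big).
\]
Therefore
\[
\sum_{L\in\mathcal L}\|Lf\|_{Y^{\delta-1/2}}\lesssim\big\||\tau f|_{14}\big\|_{Y^{\delta+1/2}}+\|\tau Hf\|_{Y^{\delta+1/2}}\lesssim\eta\mathcal E .
\]
Now \eqref{est:E1} and \eqref{est:init} yield $\mathcal E\lesssim\varepsilon+\eta\mathcal E$. For small $\eta$ the last term is absorbed.
\end{proof}

\begin{lemma}[Conformal energy of $w$]\label{le:conf}
We have
\begin{gather}
\|(w,Zw)\|_{X^\delta}+\big\||\tau f|_3\big\|_{Y^{a-1/2}}\lesssim\varepsilon,\label{est:conf}\\
\jb{t}^{-a}|Zw|+\jb{t-r}^{\frac34}|\partial w|+|w|\lesssim\varepsilon\jb{r}^{-\frac12}.\label{est:away}
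\end{gather}
\end{lemma}

\begin{proof}
By \eqref{est:Q}, \eqref{est:boot} and Lemma~\ref{le:top},
\[
\|\tau f\|_{Y^{\delta-1/2}}\lesssim\eta\|Zw\|_{Y^{\delta+1/2}}+\eta\|mHv\|_{Y^\delta}\lesssim\eta\|Zw\|_{X^\delta}+\varepsilon .
\]
Combining this with \eqref{est:E2} and absorbing, we get $\|(w,Zw)\|_{X^\delta}+\|\tau f\|_{Y^{\delta-1/2}}\lesssim\varepsilon$. Then \eqref{est:interp}, H\"older's inequality in $t$ and Lemma~\ref{le:top} give
\[
\big\||\tau f|_3\big\|_{Y^{a-1/2}}\lesssim\|\tau f\|_{Y^{\delta-1/2}}^{\frac{11}{14}}\big\||\tau f|_{14}\big\|_{Y^{\delta+1/2}}^{\frac3{14}}\lesssim\varepsilon .
\]
This proves \eqref{est:conf}.

Next, apply \eqref{est:E2} with $\sigma=a$, and \eqref{est:E3}, to $\Gamma^Iw$ for $|I|\le2$. Since $a<\frac14$, we find
\[
\jb{t}^{-a}\big\||Zw|_2\big\|+\big\|\jb{t-r}^{\frac34}|\partial w|_2\big\|\lesssim\varepsilon .
\]
By \eqref{est:Sob}, this bounds the first two terms in \eqref{est:away}. For the third, integrate radially from infinity, and use \eqref{est:Sob} and the Cauchy-Schwarz inequality:
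\[
|w(t,x)|\le\sum_{n\ge\lfloor r\rfloor}\|\partial w\|_{L^\infty(A_n)}\lesssim\varepsilon\jb{r}^{-\frac12}\Big(\sum_{n\ge0}\jb{t-n}^{-\frac32}\Big)^{\frac12}\lesssim\varepsilon\jb{r}^{-\frac12}.\qedhere
\]
\end{proof}

\begin{lemma}[Conformal energy of $Hw$]\label{le:boost}
We have $\|ZHw\|_{X^b}+\|m^{-1}\tau Hf\|_{Y^b}\lesssim\varepsilon$.
\end{lemma}

\begin{proof}
Consider the coefficient $t|\partial w|$ in the last term of \eqref{est:HQ}. Where $|t-r|\ge t/2$, it is $\lesssim|Zw|$. Where $|t-r|\le t/2$, estimates \eqref{est:Z} and \eqref{est:away} give
\[
m^{-2}\,t|\partial w|\le\jb{t}^{1+2\delta}\jb{t-r}|\partial w|\lesssim\varepsilon\jb{t}^{a+\frac12+2\delta}=\varepsilon\jb{t}^{b-\delta}.
\]
In all other terms of \eqref{est:HQ} we use $m^{-1}\le\jb{t}^{1/2}$. Thus
\begin{align*}
m^{-1}\tau|Hf|\lesssim{}&\eta\jb{t}^{-\frac12}\big(|ZHw|+|Zw|\big)+\varepsilon\jb{t}^{b-\delta}m|GHv|\\
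&+\jb{t}^{\frac12}\big(|\partial Hw|+|Zw|\big)\big(|Hv|+|\partial Hv|\big).
\end{align*}
By the two previous lemmas, $\|\partial Hw\|+\|Zw\|\lesssim\varepsilon\jb{t}^\delta$. Since $\frac12+\delta-b=-a-2\delta$, we obtain
\begin{align*}
\|m^{-1}\tau Hf\|_{Y^b}&\lesssim\eta\|(ZHw,Zw)\|_{X^b}+\varepsilon\mathcal E+\varepsilon\|\jb{t}^{-a-2\delta}(Hv,\partial Hv)\|_{L^2_tL^\infty_x}\\
&\lesssim\eta\|ZHw\|_{X^b}+\varepsilon .
\end{align*}
The second line uses \eqref{est:K1}, \eqref{est:init} and \eqref{est:conf}. Now apply \eqref{est:E2} with $\sigma=b$ to $H_iw$, and absorb.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
\textbf{Step 1.} Decay of $v$. We check that $\mathcal N\lesssim\varepsilon$ in \eqref{def:N}. The first term is bounded by Lemma~\ref{le:boost} and \eqref{est:conf}, and the second by Lemma~\ref{le:top}. For the third, \eqref{est:Q} and \eqref{est:boot} give
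\[
\|\tau^{\frac32}f\|\lesssim\|Zw\|+\|Hv\|\lesssim\varepsilon\jb{t}^\delta ,
\]
which suffices because $2-b\le\frac32-\delta$. Lemma~\ref{le:KG}~(ii) now yields $\tau(|v|+|\partial v|)\lesssim\varepsilon$.

\smallskip
\textbf{Step 2.} Decay of $w$ for $r\ge t/2$ or $t\le1$. Here $\jb{r}\gtrsim\jb{t}$, so \eqref{est:away} contains the required bounds on $w$, $\partial w$ and $Zw$.

\smallskip
\textbf{Step 3.} Decay of $w$ for $r\le t/2$ and $t\ge1$. In this region it suffices to show that
\begin{equation}\label{est:inside}
|w|\lesssim\varepsilon t^{-\frac12},\qquad|\partial w|\lesssim\varepsilon t^{-\frac54}.
\end{equation}
We first estimate the Hessian for $r\le3t/4$, as in \cite{LM}. Since $t\partial_i=H_i-x_i\partial_t$, the relations
\[
\partial_i\partial_tw\equiv-\frac{x_i}t\partial_t^2w,\qquad
\partial_i\partial_jw\equiv\frac{x_ix_j}{t^2}\partial_t^2w,\qquad
f_1\equiv\Big(1-\frac{r^2}{t^2}\Big)\partial_t^2w
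\]
hold up to errors $O(t^{-1}|H\partial w|)$. Also $t|f_1|\lesssim|\partial w|$ by \eqref{est:boot}. Hence
\[
|\partial^2w|+t^{-1}|\partial w|\lesssim t^{-1}\big(|\partial Hw|+|\partial w|\big)\lesssim t^{-2}\big(|ZHw|+|Zw|\big)\quad\text{for }r\le3t/4 .
\]
Let $\zeta=\zeta(x/t)$ be a smooth cutoff, equal to $1$ for $r\le t/2$ and supported in $r\le3t/4$. Lemmas~\ref{le:top}--\ref{le:boost} give
\[
\|\nabla(\zeta w)\|\lesssim\varepsilon t^{\delta-1},\qquad
\|\nabla(\zeta\partial w)\|\lesssim\varepsilon t^{b-2},\qquad
\|(\zeta w,\zeta\partial w)\|_{H^2}\lesssim\varepsilon t^\delta .
\]
Since $b-2<-\frac54$, estimate \eqref{est:log2} with $\lambda=2t^2$ proves \eqref{est:inside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the data are in $C_c^\infty$. Take $\varepsilon$ so small that $M(0)\le\eta/2$ and $C_0\varepsilon\le\eta/2$. The function $M$ is continuous, so the conclusion of Proposition~\ref{prop:main} holds throughout the maximal interval of existence. By Lemmas~\ref{le:top} and~\ref{le:conf}, the $H^{15}\times H^{14}$ norm of the solution is $O(\varepsilon\jb{t}^\delta)$ there. The local theory \cite[Chapter I]{Sogge} shows that the solution is global, and \eqref{est:thm} follows.

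For general data, cut off at a large scale and mollify. This gives $C_c^\infty$ data that converge in $H^{15}\times H^{14}$ and satisfy \eqref{est:small} with $C\varepsilon$ in place of $\varepsilon$. If $\varepsilon_0$ is small, the corresponding solutions are global, and are uniformly bounded in $H^{15}\times H^{14}$ on each interval $[0,T]$. By the energy inequality for differences, Gronwall's lemma and interpolation, they converge in $C([0,T];H^{14}\times H^{13})$. The limit is a global classical solution of \eqref{equ:sys}--\eqref{equ:data}, and it satisfies \eqref{est:thm}.
\end{proof}

\end{document}
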